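# Existence and Distortion of Compatible Hexagon Invasion Fronts in the Bistable Swift–Hohenberg Equation

Claude

*Autonomous unpublished manuscript*

**Abstract.** In the bistable region of the quadratic-cubic Swift–Hohenberg equation, hexagons are seen numerically to invade the trivial state through fronts that select a wavenumber. Lloyd conjectured that a hexagon patch adopts the cell at which the selection curves of the two principal fronts cross, and concluded from computations that this cell is a perfect hexagon. In this paper, we prove that both fronts exist near onset, for every value of the scaled parameter between the Turing point and the Maxwell point, and that their selection curves cross exactly once. We then show that the compatible cell is not perfect, except possibly for a discrete set of values of the scaled parameter. Hence no patch with six-fold symmetry can select it. In contrast, compatible stationary fronts must have perfect hexagons in their far-field. The proofs are not computer-assisted.

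## 1 Introduction

In this paper, we study the pattern deposited by hexagon invasion fronts in the planar Swift–Hohenberg (SH) equation
$$u_t=-(1+\Delta)^2u-\mu u+\nu u^2-u^3,\tag{1.1}$$
with $\mu,\nu>0$, so that the trivial state is stable. A cellular hexagon with wavenumbers $(k_x,k_y)$ near $(\frac12,\frac{\sqrt3}2)$ is a steady state, even in $x$ and $y$, with basic wavevectors
$$K_1=(2k_x,0),\qquad K_2=(-k_x,k_y),\qquad K_3=(-k_x,-k_y).$$
It is *perfect* if $k_y=\sqrt3k_x$. An invasion front with normal $n$ is a solution that depends on $n\cdot\mathbf x-\tilde ct$, with $\tilde c>0$, and periodically on the phases $\theta_j=K_j\cdot\mathbf x$, and tends to a cellular hexagon behind and to zero ahead. The $\langle10\rangle$-front has $n=(1,0)$ and is even in $y$. The $\langle11\rangle$-front has $n=(0,1)$ and is even in $x$.

Lloyd et al. [7] showed that a conserved quantity fixes the far-field of a stationary front. Lloyd [6] computed invasion fronts and found that each orientation traces out a curve in $(k_x,k_y)$-space. He called a cell on both curves *compatible*, and conjectured that stable hexagon patches, stationary or invading, select it [6, Conjecture 1]. He also concluded from the computations that the compatible hexagon is perfect.

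The existence theorems that we know of concern invasion of an unstable trivial state. Doelman et al. [2] treated the $\langle10\rangle$-direction, and Hilder and Jansen [4] recently treated all lattice directions. The center manifold reduction of [4] allows either sign of $\mu$, but the fronts constructed there have $\mu<0$ and a prescribed speed. For $\mu>0$, the speed and one wavenumber are both unknowns, and a transverse connection is needed. Lloyd [5] proved a selection principle for stripes on the assumption that such a connection exists.

Our first result constructs the fronts and their compatibility diagram. The number $8/135$ is the scaled Maxwell point.

**Theorem 1.1.** *Let $I\subset(0,8/135)$ be a compact interval. There are $r,\nu_0>0$ such that the following hold for $0<\nu<\nu_0$ and $\mu=m\nu^2$, $m\in I$.*

*(i) There is a $\langle10\rangle$-invasion front for each $|k_y-\frac{\sqrt3}2|<r\nu$, and a $\langle11\rangle$-invasion front for each $|k_x-\frac12|<r\nu$. The speed, the other wavenumber and the profile (up to time translation) are locally unique.*

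*(ii) The two $C^1$ curves of selected wavenumbers meet exactly once, and transversally. At the intersection, uniformly for $m\in I$,*
$$k_x^2+k_y^2=1+\nu^2s_{11}(m)+o(\nu^2),\qquad 3k_x^2-k_y^2=\nu^2D(m)+o(\nu^2).\tag{1.2}$$
*Here $D=(s_{10}-s_{11})/\vartheta$, and the real-analytic functions $s_{10}$, $s_{11}$ and $\vartheta\in(0,1)$ are given by (3.4).*

Our second result shows that the compatible hexagon is distorted.

**Theorem 1.2.** *For each $m_1<8/135$, the function $D$ has at most finitely many zeros in $(0,m_1]$. If $D(m)\ne0$ and $\nu$ is small, then the compatible hexagon is not perfect, and no solution of (1.1) with six-fold rotational symmetry converges locally uniformly to a rotated or translated copy of it.*

The main difficulty is that the fronts are not explicit and the distortion is small. We therefore continue $s_{10}$ and $s_{11}$ analytically into $m<0$, until the speed of the $\langle10\rangle$-front meets the linear spreading speed. There $s_{10}$ can be found exactly, and $s_{11}$ is strictly smaller.

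The paper is organized as follows. Section 2 treats the cellular hexagons and stationary selection. In §3 we construct fronts of the amplitude equations, and in §4 we prove Theorem 1.1. We compare the two selected wavenumbers in §5, complete the proof of Theorem 1.2 in §6, and conclude in §7. Two elementary estimates are proved in the Appendix.

## 2 Hexagon Existence and Stationary Pattern Selection

Set $\nu=\epsilon$, $\mu=\epsilon^2m$, $u=\epsilon v$ and $N(v)=v^2-v^3$, so that
$$v_t=-(1+\Delta)^2v+\epsilon^2(N(v)-mv).$$
We describe the wavenumbers by $\delta=(\delta_1,\delta_2)$, where
$$|K_1|^2=1+\epsilon\delta_1,\qquad|K_2|^2=|K_3|^2=1+\epsilon\delta_2 .$$
Let $\mathbb T$ be the torus $\theta_1+\theta_2+\theta_3=0$, and let $K_\ell$ be the wavevector of its Fourier mode $\ell$. The modes $e^{\pm i\theta_j}$ are called *critical*. A steady state $V(\theta)$ solves
$$V_\ell=\frac{N(V)_\ell}{m+h_\ell^2},\qquad h_\ell=\frac{1-|K_\ell|^2}\epsilon.\tag{2.1}$$

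We have $|K_\ell|^2+|\partial_\delta h_\ell|\le C(1+|h_\ell|)$, and $|h_\ell|\to\infty$ uniformly over the non-critical modes as $\epsilon\to0$. Hence, for $m>0$, equation (2.1) and its $\delta$-derivative extend continuously to $\epsilon=0$ in $H^2(\mathbb T)$. In the limit, a solution even in $x$ and $y$ is $V=2A\cos\theta_1+2B(\cos\theta_2+\cos\theta_3)$ with $f(A,B)=(\delta_1^2A,\delta_2^2B)$, where
$$f_1=-mA-3A^3+(2-12A)B^2,\qquad f_2=gB,\qquad g=-m+2A-6A^2-9B^2 .$$

We shall use $f$ for $-\frac1{12}<m<\frac8{135}$. Put $a_\pm=(1\pm\sqrt{1-15m})/15$ and $a=a_+\in(\frac4{45},\frac16)$. The following facts are immediate.

* The off-diagonal entries of $f'$ are positive for $A<\frac16$, $B>0$. Thus $f$ is cooperative on $[0,a]^2$.
* The matrix $f'(a,a)$ has eigenvector $(1,1)$ with eigenvalue $2a-30a^2<0$. Both its eigenvalues are therefore negative.
* Since $Bf_1-Af_2=B(A^2-B^2)(3A-2)$, the zeros of $f$ in $[0,a]^2$ are $0$, $(a,a)$, and either $(a_-,a_-)$ if $m>0$ or $(\sqrt{-m/3},0)$ if $m<0$.
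* We have $(f_1,2f_2)=-\nabla E$ with $E(0)=0$ and $E(a_\pm,a_\pm)=a_\pm^3(1-\frac{45}4a_\pm)$. Thus $E(a,a)<0$, while $E(a_-,a_-)>0$ for $m>0$.

The implicit function theorem gives, for $m\in I$ and small $\epsilon,\delta$, a locally unique cellular hexagon $V(\theta;\delta,\epsilon)$ near $2a\sum_j\cos\theta_j$. Applying it in the $\mathbb D_6$-symmetric subspace shows that $V$ is $\mathbb D_6$-symmetric when $\delta_1=\delta_2$.

By [7], the far-field of a stationary $\langle10\rangle$-front satisfies $\mathcal H_{10}=0$, where $\mathcal H_{10}$ is the cell average of
$$u_{xxx}u_x-\tfrac12u_{xx}^2+u_x^2-u_{xy}^2-u_y^2+\tfrac12u_{yy}^2+\tfrac{1+\mu}2u^2-\tfrac\nu3u^3+\tfrac14u^4.$$
Exchanging $x$ and $y$ gives the condition $\mathcal H_{11}=0$ for the $\langle11\rangle$-front.

**Proposition 2.1.** *For $m\in I$ and small $\epsilon,\delta$, we have $\mathcal H_{10}=\mathcal H_{11}$ if and only if $\delta_1=\delta_2$. Hence a hexagon of this family that is compatible with both stationary fronts is perfect.*

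**Proof.** By Parseval's identity, $\mathcal H_{10}-\mathcal H_{11}=2\epsilon^3T$, where
$$T=\sum_\ell(K_{\ell,x}^2-K_{\ell,y}^2)\,h_\ell\,|V_\ell|^2 .$$
By (2.1), $T$ and $\partial_\delta T$ extend continuously to $\epsilon=0$, where $T=2(\delta_2B^2-\delta_1A^2)$. So $\partial_{\delta_1}T<0$ for small $\epsilon,\delta$. By $\mathbb D_6$-symmetry, $T=0$ when $\delta_1=\delta_2$. ∎

## 3 Weakly Nonlinear Analysis of Bistable and Pushed Fronts

Real, reflection-symmetric traveling waves of the hexagon amplitude equations [2, 9] solve
$$M_1A''+cA'+f_1=0,\qquad M_2B''+cB'+f_2=0.\tag{3.1}$$
Here $(M_1,M_2)=(4,1)$ for the $\langle10\rangle$-front and $(0,3)$ for the $\langle11\rangle$-front. We also allow the segments joining these points to $(2,2)$, and write $M=\operatorname{diag}(M_1,M_2)$ and $\bar M=\max M_j$.

Suppose that $c>0$ and $c^2+4\bar Mm>0$, and put $\eta_0=c/(2\bar M)$. Then
$$M_j\eta_0^2-c\eta_0-m<0,\qquad j=1,2.\tag{3.2}$$
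For $M_j>0$, let $\lambda_j$ be the larger root of $M_j\lambda^2-c\lambda=m$. By (3.2), $-\eta_0$ separates the spatial eigenvalues $-\lambda_j$ of the origin from the others, and so defines a strong stable manifold.

An *amplitude front* is a solution of (3.1) with such a speed $c$ and with $A',B'<0$, which tends to $(a,a)$ as $z\to-\infty$ and lies in this manifold. For $m>0$ the manifold is the whole stable manifold. For $m<0$ these are pushed fronts.

### 3.1 Linear Theory

We use the maximum principle approach to cooperative systems; see [3, 12]. We give the proofs because $M_1$ may vanish and $m$ may be negative.

**Lemma 3.1.** *Let $\mathcal L=M\partial_z^2+c\partial_z+Q(z)$, where $Q$ is smooth, has limits at $\pm\infty$, and has positive off-diagonal entries. Let $\omega>0$ be a smooth weight, exponential near each end. Suppose that $\mathcal L(\mathbf e/\omega)\le-\kappa\mathbf e/\omega$ for $|z|\ge R$, with $\kappa>0$ and a constant vector $\mathbf e>0$. Suppose also that the kernel of $\mathcal L$ in $L^2(\omega^2dz)$ contains some $\varphi>0$.*

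*Then $\mathcal L$ is Fredholm of index zero, its kernel is $\mathbb R\varphi$, and its range is $\{F:\int\psi\cdot F=0\}$ for a positive solution $\psi$ of the adjoint equation. The same holds for scalar second-order operators.*

**Proof.** For every $t\ge0$, the limiting symbols of $\omega\mathcal L\omega^{-1}-t$ are strictly diagonally dominant after scaling by $\mathbf e$. These operators are therefore Fredholm [10]. They are invertible for large $t$, so the index is zero.

Let $\mathcal L\phi\le0$ and $\omega\phi\to0$ at both ends. We use two maximum principles.

(a) If $\phi(\pm R)\ge0$, then $\phi\ge0$ for $|z|\ge R$. Otherwise, add the least multiple of $\mathbf e/\omega$ that makes $\phi$ non-negative there. This creates an interior zero minimum at which the strict differential inequality fails.

(b) If $\phi\ge0$ and a component vanishes somewhere, then $\phi\equiv0$. Indeed, the first inequality shows that a zero of $\phi_1$ is a zero of $\phi_2$. The scalar strong maximum principle then gives $\phi_2\equiv0$, and the second inequality gives $\phi_1\equiv0$.

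Take the least $t$ with $\phi+t\varphi\ge0$ on $[-R,R]$. By (a) and (b), $\phi=-t\varphi$. So the kernel is $\mathbb R\varphi$, and the range contains no non-zero test function $F\le0$. Hence $\psi$ has one sign, and it is strictly positive by the argument of (b). ∎

Let $\mathcal L_+$ be the linearization of (3.1) about an amplitude front. The lemma applies with $\varphi=-(A',B')$ and $\mathbf e=(1,1)$, for weights equivalent to $e^{\eta_0z}$ or $1+e^{\eta_0z}$. When $m>0$, it also applies for $\cosh\eta z$ with $\eta$ small.

### 3.2 Existence of the Branches

**Proposition 3.2.** *For each of the two orientations, there is a real-analytic branch of amplitude fronts on an interval $(m_*,\frac8{135})$ with $m_*<0$, along which $dc/dm<0$. Either $m_*=-\frac1{12}$, or $c^2+4\bar Mm\to0$ as $m\downarrow m_*$.*

**Proof.** *Persistence.* Subtract a cut-off of $(a,a)$, use the weight $1+e^{\eta_0z}$, and fix $B(0)$. Since $\int\psi\cdot(A',B')\ne0$, the implicit function theorem gives a locally unique profile and speed, analytic in $m$, and also in $M$ if $M_1>0$.

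Nearby profiles have $A<\frac16$ everywhere, and are positive and decreasing on a long interval $[-R,R]$. Principle (a) for the scalar $B$-equation gives $B>0$ everywhere. Principles (a) and (b) for $\mathcal L_+$ then give $A',B'<0$. Differentiating (3.1) in $m$, with the weight $e^{\eta_0z}$, yields
$$\frac{dc}{dm}=\frac{\int\psi\cdot(A,B)}{\int\psi\cdot(A',B')}<0.$$

*Bounds.* The function $e^{cz/2M_2}B$ decays at both ends. At its maximum, $c^2/(4M_2)\le g\le\frac16-m$. This bounds $c$, and hence $B'$. For $m>0$ we have $\partial_Af_1\le-m$, and evaluating the differentiated first equation at the maximum of $|A'|$ gives $|A'|\le C/m$, uniformly in $M_1$. The energy identity
$$c\int(A'^2+2B'^2)\,dz=-E\big(A(-\infty),B(-\infty)\big)\tag{3.3}$$
then bounds $c$ away from zero on compact subsets of $0<m<\frac8{135}$. For smaller $m$ along a branch, $dc/dm<0$ gives the lower bound.

*Compactness.* Take a sequence of fronts whose parameters converge to admissible values, and translate so that $\max(A(0),B(0))$ is a small constant. A subsequence converges locally to a non-increasing solution that tends to zero as $z\to\infty$. The limit lies in the strong stable manifold. This is automatic if $m>0$. Otherwise $M$ will be fixed, and we use the continuous dependence of the local manifold on the parameters.

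At $-\infty$ the limit tends to a non-trivial zero of $f$, and (3.3) excludes $(a_-,a_-)$. If $B\equiv0$, then $\tilde A=e^{\eta_0z}A$ decays at both ends and solves
$$M_1\tilde A''+(c-2M_1\eta_0)\tilde A'=(m+c\eta_0-M_1\eta_0^2+3A^2)\tilde A .$$
By (3.2) it has no positive maximum, a contradiction. So the limit tends to $(a,a)$, and it is an amplitude front by (b). Monotonicity makes the convergence uniform. For fixed $M$ the tails obey uniform exponential bounds, so the convergence also holds in the weighted norm.

*Continuation.* Fix $m_0\in(0,\frac8{135})$. For $M_1=M_2=2$ there is the explicit front
$$A=B=\frac a{1+e^{\sqrt{15}\,az/2}},\qquad c=\sqrt{15}\,(a-2a_-)>0 .$$
Persistence and compactness carry it to $(M_1,M_2)=(4,1)$ and to $(0,3)$. We then continue in $m$, in both directions, with $M$ fixed. ∎

### 3.3 The Selection Coefficients

Perturbations of the phases of the $\langle10\rangle$-front are governed by
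$$\mathcal L_-=M\partial_z^2+c\partial_z+\begin{pmatrix}-m-3A^2-12B^2&4B\\2B&g-4A\end{pmatrix}.$$
This operator is again cooperative, and $\mathcal L_-(2A,B)=0$. Lemma 3.1 applies with $\mathbf e=(2,1)$ and $\omega=e^{\eta_0z}$. From now on, $\psi=(\psi_1,\psi_2)>0$ denotes its adjoint solution.

For the $\langle11\rangle$-front we put $\mathcal L_-=3\partial_z^2+c\partial_z+g$, which has kernel $\mathbb RB$ and adjoint solution $e^{cz/3}B$. When $m>0$, we may in both cases replace $\eta_0$ by any smaller $\eta>0$, since no spatial eigenvalue is crossed. Define
$$s_{10}=\frac{\int2\psi_1A'''+\psi_2B'''}{\int2\psi_1A'+\psi_2B'},\qquad \vartheta=\frac{\int2\psi_1A'}{\int2\psi_1A'+\psi_2B'},\qquad s_{11}=\frac{\int e^{cz/3}BB'''}{\int e^{cz/3}BB'}.\tag{3.4}$$
The first two are evaluated on the $\langle10\rangle$-front and the last on the $\langle11\rangle$-front. The denominators are negative, and $0<\vartheta<1$.

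Locally in $m$, the operators $\mathcal L_-$ form an analytic Fredholm family on a fixed weighted space, with one-dimensional cokernel. The derivatives of $A$ and $B$ are analytic in $m$ with values in that space. Hence each function in (3.4) is real-analytic along the whole of its branch, including at $m=0$.

## 4 Far-Field Core Decomposition for Invasion Fronts

In this section, we prove Theorem 1.1. We combine the far-field core decomposition of [5, 8] with a direct inversion of the linear part, in the spirit of [11]. All estimates are uniform for $m\in I$.

Put $v=U(z,\theta)$ with $z=\epsilon(n\cdot\mathbf x-\epsilon ct)$. The SH equation becomes $\mathcal DU=N(U)$, where $\mathcal D$ acts on $e^{\sigma z}$ times the Fourier mode $\ell$ by
$$d_\ell(\sigma)=m-c\sigma+h_\ell(\sigma)^2,\qquad h_\ell(\sigma)=\frac{1-|K_\ell|^2}\epsilon+2i\sigma K_\ell\cdot n+\epsilon\sigma^2.$$

Fix a small $\eta>0$ and a smooth function $\chi(z)$, equal to $1$ for $z\le-1$ and to $0$ for $z\ge0$. Let $\mathcal X$ consist of the real functions
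$$U=\chi V+W,\qquad V\in H^2(\mathbb T),\qquad\cosh(\eta z)W\in H^2(\mathbb R\times\mathbb T),$$
where $V$ has both reflection symmetries and $W$ has that of the front. This is a Banach algebra.

Let $\mathsf b_\ell(\sigma)$ be a multiplier that respects the symmetries and is analytic and bounded on the strip $|\operatorname{Re}\sigma|\le\eta$. It acts on $\mathcal X$ with norm at most $C\sup|\mathsf b|$. On $W$ this is Plancherel's theorem, and on the far-field we use
$$\mathsf b(\partial_z)(\chi V)=\chi\,\mathsf b(0)V+\frac{\mathsf b(\partial_z)-\mathsf b(0)}{\partial_z}(\chi'V).$$

**Lemma 4.1.** *Let $c$ lie in a compact subset of $(0,\infty)$, and let $\eta$ be small. Then $\mathcal D^{-1}$ and its first derivatives in $c$ and $\delta$ extend continuously to $\epsilon=0$ in the operator norm of $\mathcal X$. The limit vanishes on the non-critical modes.*

**Proof.** Write $\sigma=\sigma_1+i\sigma_2$ and $P=K_\ell+\epsilon\sigma_2n$. Then
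$$h=\frac{1-|P|^2}{\epsilon}+\epsilon\sigma_1^2+2i\sigma_1P\cdot n .$$
So $|P|^2\le2+|h|$ and $(\operatorname{Im}h)^2\le4\eta^2(2+|h|)$. For small $\eta$ this gives $\operatorname{Re}d\ge\frac12(m+|h|^2)$. Since $c\sigma=m+h^2-d$, we obtain
$$1+|\sigma|+|h|^2\le C|d|.\tag{4.1}$$
Next, $|\partial_\delta K_\ell|\le C\epsilon|K_\ell|$ implies $|\partial_\delta h|\le C(1+|P|)(|P|+|\sigma|)\le C|d|^{5/4}$. Hence $1/d$ and its first derivatives in $c$ and $\delta$ are all $O(|d|^{-1/4})$.

By (4.1), these symbols are uniformly small for large $|\sigma|+|\ell|$. On bounded sets of $(\sigma,\ell)$, the non-critical symbols tend to zero as $\epsilon\to0$. The critical symbols are smooth up to $\epsilon=0$, because $h_j=-\delta_j+2i\sigma K_j\cdot n+\epsilon\sigma^2$, where $\delta_3=\delta_2$. ∎

**Proof of Theorem 1.1.** We solve $\mathcal F:=U-\mathcal D^{-1}N(U)=0$ in $\mathcal X$. For $\epsilon>0$, a zero of $\mathcal F$ gives a bounded weak solution of (1.1), which is smooth by parabolic regularity.

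At $\epsilon=0$, the equation says that $U=\sum_jA_j(z)e^{i\theta_j}+c.c.$ and
$$cA_j'-(2ip_j\partial_z-\delta_j)^2A_j-mA_j+2\overline{A_kA_l}-3(|A_j|^2+2|A_k|^2+2|A_l|^2)A_j=0,$$
where $\{j,k,l\}=\{1,2,3\}$. The symmetry classes are
$$\begin{aligned}\langle10\rangle:&\quad p=(1,-\tfrac12,-\tfrac12),&&A_1=A+ib_1,\quad A_2=A_3=B-ib_2,\\ \langle11\rangle:&\quad p=(0,\tfrac{\sqrt3}2,-\tfrac{\sqrt3}2),&&A_1=A,\quad A_2=\overline{A_3}=B+ib.\end{aligned}$$
The far-field is even, so the imaginary parts decay at both ends. For $\delta=0$, Proposition 3.2 supplies a solution $U_0$ with real amplitudes.

*The first-order equations.* The function $N(U_0)$ has finitely many Fourier modes, and all its $z$-derivatives decay exponentially. For each non-critical one, (4.1) gives $|1/d_\ell|\le C\epsilon^2(1+|\sigma|)$; here one treats $\epsilon|\sigma|$ small and $\epsilon|\sigma|$ bounded below separately. On the critical modes,
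$$h_j^2=-4p_j^2\sigma^2-4ip_j(\delta_j\sigma-\epsilon\sigma^3)+O\big((\epsilon+|\delta|)^2(1+|\sigma|)^4\big).$$
Thus $\mathcal F(U_0)$ has a first-order expansion in $(\epsilon,\delta)$ in $\mathcal X$.

The derivative $\partial_U\mathcal F$ at the base point is block triangular, and is the identity on the non-critical modes. On the critical modes we multiply by $-\mathcal D$. The first-order equation for the real parts $\phi$ and the change of speed $\hat c$ is then $\mathcal L_+\phi+\hat c(A',B')=0$. For the imaginary parts it is
$$\mathcal L_-b+\begin{pmatrix}4(\delta_1A'-\epsilon A''')\\2(\delta_2B'-\epsilon B''')\end{pmatrix}=0\quad\text{or}\quad\mathcal L_-b+2\sqrt3\,(\delta_2B'-\epsilon B''')=0,\tag{4.2}$$
for the $\langle10\rangle$- and $\langle11\rangle$-fronts respectively.

*Invertibility.* The real part, with $\hat c$ as an unknown and $B(0)$ fixed, is an isomorphism. This follows from the invertibility of $f'(a,a)$ for the far-field, and from Lemma 3.1 for the core.

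For $\mathcal L_-$, the zeroth-order matrix at $-\infty$ is diagonally similar to a symmetric matrix and has a simple zero eigenvalue. Since $c>0$, the only spatial eigenvalue with real part in $[-\eta,\eta]$ is a simple one at $0$. It is carried by the kernel element $\varphi$, which has a non-zero limit at $-\infty$. Consider a right-hand side that decays at both ends and is orthogonal to the adjoint solution. Lemma 3.1 gives a solution in the weight $e^{\eta z}$, and subtracting a unique multiple of $\varphi$ makes it decay at $-\infty$.

So in the weight $\cosh\eta z$, the operator $\mathcal L_-$ is injective and its range is the annihilator of the adjoint solution. By positivity, the $\delta_1$-term in (4.2) spans a complement of this range for the $\langle10\rangle$-front, and the $\delta_2$-term does so for the $\langle11\rangle$-front.

*The selection curves.* We apply the implicit function theorem with $\epsilon$ as a continuous parameter. It gives locally unique fronts along two curves, $\delta_1=\Gamma_{10}(\delta_2,\epsilon)$ and $\delta_2=\Gamma_{11}(\delta_1,\epsilon)$. These are $C^1$ in $\delta$, with derivatives continuous up to $\epsilon=0$. The solvability conditions for (4.2) show that they satisfy, respectively,
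$$\vartheta\delta_1+(1-\vartheta)\delta_2=\epsilon s_{10}+o(\epsilon+|\delta|),\qquad\delta_2=\epsilon s_{11}+o(\epsilon+|\delta|).\tag{4.3}$$
At the origin, $\Gamma_{10}'=-(1-\vartheta)/\vartheta<0$ and $\Gamma_{11}'=0$. Since $k_y^2=\frac34+\epsilon(\delta_2-\frac14\delta_1)$ and $4k_x^2=1+\epsilon\delta_1$, the curves can be parametrized by $k_y$ and $k_x$ respectively. This proves (i).

The map $\Gamma_{11}\circ\Gamma_{10}$ is a contraction near zero, so the curves cross once, and transversally. Both fronts then have the same far-field, by the local uniqueness in §2. Solving (4.3) and using $3k_x^2-k_y^2=\epsilon(\delta_1-\delta_2)$ gives (1.2). ∎

## 5 Results: The Two Fronts Select Different Wavenumbers

We now take $m=-\varrho<0$. Let $G(A)=2A-6A^2$ for $A\le\frac16$ and $G(A)=\frac16$ otherwise. This function is non-decreasing.

### 5.1 The $\langle10\rangle$-Front

**Proposition 5.1.** *The $\langle10\rangle$-branch ends at $m=-\varrho_*$ with $0<\varrho_*\le\frac1{30}$, and $s_{10}\to\varrho_*/4$ as $m\downarrow-\varrho_*$.*

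The limit corresponds to the wavenumber found by Dee and Langer [1] for stripes invading at the linear spreading speed.

**Proof.** *There is no amplitude front at $\varrho=\frac1{30}$.* Put $\lambda_0=120^{-1/2}$, $c_0=8\lambda_0=4\sqrt\varrho$ and $X=e^{-\lambda_0z}$, and let
$$\bar A=\frac X{12},\qquad\bar B=\frac{X^6}{20(1+X^4)}.$$
In the Appendix we verify that
$$4\bar A''+c_0\bar A'+f_1(\bar A,\bar B)\le0,\qquad\bar B''+c_0\bar B'+(\varrho+G(\bar A)-9\bar B^2)\bar B\le0.\tag{5.1}$$
An amplitude front has $c>c_0$, and both inequalities become strict when $c$ replaces $c_0$. Moreover $\eta_0>\lambda_0$ and $\lambda_2>6\lambda_0$, so $A/\bar A$ and $B/\bar B$ tend to zero at both ends. Some translate of $(\bar A,\bar B)$ therefore touches the front from above, which contradicts the strict inequalities. By Proposition 3.2, the branch ends at some $\varrho_*\le\frac1{30}$, where $c\to8\lambda_*$ and $\lambda_1\to\lambda_*:=\sqrt{\varrho_*}/2$.

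*A vanishing principle.* We will use the following fact twice. Let $\phi\ge0$ be integrable near $+\infty$, with $\phi''\le q\phi$, where $q\ge0$ decays exponentially. Then $\phi=0$ for large $z$. Indeed, $\phi'-\int^zq\phi$ is non-increasing, so $\phi'$ has a limit, and integrability forces $\phi',\phi\to0$. Hence, for large $z$,
$$\phi(z)\le\int_z^\infty(t-z)q\phi\,dt\le\tfrac12\sup_{t\ge z}\phi(t).$$

*The limiting profile.* Take any sequence $\varrho\uparrow\varrho_*$, and fix $A(0)$ to be a small constant. A subsequence converges locally to a monotone solution $(A_*,B_*)$ that tends to zero at $+\infty$. The origin is a sink of the limiting four-dimensional ODE, so $A$ and $B$ decay exponentially for $z\ge0$, uniformly along the sequence.

The functions $\tilde B=e^{\lambda_2z}B$ and $\tilde A=e^{\lambda_1z}A$ solve
$$\begin{aligned}\tilde B(z)&=\alpha_2-\int_z^\infty J_2(t-z)(g-\varrho)\tilde B\,dt,\\ \tilde A(z)&=\alpha_1+\frac14\int_z^\infty J_1(t-z)\big[3A^2\tilde A-e^{\lambda_1t}(2-12A)B^2\big]dt,\end{aligned}$$
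where $J_j(t)=\int_0^te^{-(2\lambda_j-c/M_j)s}ds\in[0,t]$. We treat these in turn as contractions on a fixed half-line, and use $\lambda_2>\lambda_1$. This shows that the $\alpha_j$ are bounded and that, uniformly,
$$\tilde A=\alpha_1+O(e^{-\kappa z}),\qquad\tilde B=\alpha_2+O(e^{-\kappa z})\tag{5.2}$$
for some $\kappa>0$. The first three derivatives are also $O(e^{-\kappa z})$.

In the limit, $4\tilde A_*''\le3A_*^2\tilde A_*$, so the vanishing principle shows that $\alpha_1$ stays away from zero. If $B_*\equiv0$, then $\tilde A_*$ is bounded and strictly convex on $\mathbb R$, which is impossible. Hence $B_*>0$, the constant $\alpha_2$ stays away from zero, and $(A_*,B_*)\to(a,a)$ at $-\infty$.

It follows that $w_1=-A'/A$, $w_2=-B'/B$, $A'''/A$ and $B'''/B$ are uniformly bounded. Uniformly along the sequence, $w_j\to0$ at $-\infty$ and $w_j\to\lambda_j$ at $+\infty$.

*The adjoint solution escapes to the leading edge.* Put $\rho_1=2A\psi_1$ and $\rho_2=B\psi_2$, and normalize $\int(\rho_1+\rho_2)=1$. The Lagrange identity for $\psi$ and $(2A,B)$ reads
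$$(4\rho_1+\rho_2)'=(c-8w_1)\rho_1+(c-2w_2)\rho_2.\tag{5.3}$$
The functions $\psi$ are bounded in $L^1_{\rm loc}$ and solve a linear ODE. So a subsequence converges locally uniformly to an adjoint solution $\psi_*\ge0$. By (5.2) and Fatou's lemma, $\phi=e^{-\lambda_*z}\psi_{*,1}$ is integrable near $+\infty$. It satisfies
$$4\phi''=(3A_*^2+12B_*^2)\phi-2B_*e^{-\lambda_*z}\psi_{*,2}.$$
The vanishing principle gives $\psi_*\equiv0$. Thus $\rho_1,\rho_2\to0$ locally uniformly.

Let $R$ be large. Integrating (5.3) over $(-\infty,-R)$, where both coefficients exceed $c/2$, shows that the mass there tends to zero. On $(R,\infty)$ we have $2w_2-c\ge c/2$, and integration gives
$$\frac c2\int_R^\infty\rho_2\le(4\rho_1+\rho_2)(R)+\sup_{z\ge R}|c-8w_1|=o(1)+O(e^{-\kappa R}).$$
Hence $\int\rho_2\to0$, and $\int_R^\infty\rho_1\to1$ for every $R$. By (5.2),
$$s_{10}=\frac{\int\rho_1A'''/A+\rho_2B'''/B}{\int\rho_1A'/A+\rho_2B'/B}\longrightarrow\lambda_*^2=\frac{\varrho_*}4.\qquad∎$$

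### 5.2 The $\langle11\rangle$-Front

Let $0<\varrho\le\frac1{30}$, so that $a\ge\frac2{15}$ and $a^2<0.022$. For an amplitude front we write
$$\lambda=\lambda_2,\qquad w=-B'/B>0,\qquad Y=B^2,\qquad L=6\lambda^2-\varrho.$$
Then $c\lambda=3\lambda^2+\varrho$ and $3\lambda^2>\varrho$, and (3.1) becomes
$$Y'=-2wY,\qquad cA'=-f_1,\qquad3w'=G(A)-9Y-(\lambda-w)(3w-\varrho/\lambda).\tag{5.4}$$
The strong stable manifold is a smooth curve, invariant under $B\mapsto-B$. On it, $A=\alpha_0Y+O(Y^2)$ and $w=\lambda-\beta_0Y+O(Y^2)$, where
$$\alpha_0=\frac2{6\lambda^2+\varrho},\qquad\beta_0=\frac{2\alpha_0-9}{9\lambda-\varrho/\lambda}.$$

**Lemma 5.2.** *We have $L\ge\frac1{10}$ and $\lambda^2\le\frac1{30}$.*

**Proof.** We compare the orbit with $A=\alpha Y$ and $w=\lambda-\beta Y$. Define
$$\begin{aligned}P_1(Y)&=2+\varrho\alpha-12\alpha Y-3\alpha^3Y^2-2c\alpha(\lambda-\beta Y),\\P_2(Y)&=G(\alpha Y)/Y-9-\beta(9\lambda-\varrho/\lambda-9\beta Y).\end{aligned}$$
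Suppose that $P_1,P_2>0$ on $[0,Y_1]$, with $Y_1<a^2$. Then $\alpha_0>\alpha$ and $\beta_0>\beta$, so $A>\alpha Y$ and $w<\lambda-\beta Y$ for small $Y$. These inequalities persist on $(0,Y_1]$, because at a first point of equality (5.4) would give
$$2cw\,(A-\alpha Y)_Y\ge P_1>0\qquad\text{or}\qquad6w\,(\lambda-\beta Y-w)_Y\ge P_2>0.$$
If instead $P_1,P_2<0$, the reversed inequalities hold.

Suppose that $L<\frac1{10}$. Take $\alpha=12$, $Y_1=\frac1{100}+\frac\varrho{30}$ and $\beta=\lambda/Y_1$. Both $P_j$ are concave on $[0,Y_1]$, and
$$\begin{aligned}P_1(0)&=2-12(L+2\varrho)>0,&P_1(Y_1)&=0.0416+3.744\varrho-5.76\varrho^2>0,\\P_2(0)&=15-\frac{3L+\varrho}{2Y_1}>0,&P_2(Y_1)&=15-864Y_1+\varrho/Y_1>0.\end{aligned}$$
Hence $w(Y_1)<0$, a contradiction.

Suppose that $\lambda>\bar\lambda:=30^{-1/2}$. Take $\alpha=10$ and $\beta=8$, and note that $\bar\lambda-8Y>0$ on $[0,0.022]$. The product $c(\lambda-8Y)$ increases with $\lambda$, and $c\le4\bar\lambda<\frac34$ at $\lambda=\bar\lambda$. Evaluating there gives $P_1<-10\varrho<0$.

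Also $9\lambda-\varrho/\lambda>1.46$. So $P_2<-0.68-24Y$ for $Y\le\frac1{60}$. For $\frac1{60}\le Y\le0.022$ we have $YP_2<\frac16-20.68Y+576Y^2$, and this convex function is negative at both endpoints. Hence $w>\lambda-8a^2>0$ along the front. This contradicts $w\to0$ at $-\infty$. ∎

The next lemma shows that the front is sharper than a logistic profile with the same decay rate.

**Lemma 5.3.** *We have $w'\ge w(\lambda-w)$, and equality does not hold identically.*

**Proof.** The inequality says that $\Theta=(\lambda-w)/B$ is a non-decreasing function of $B\in(0,a)$. Its limits at the two ends are $0$ and $\lambda/a$, so it is not constant.

*Behavior at the ends.* Lemma 5.2 gives $\beta_0>0$, so $\Theta>0$ near $B=0$. The spatial eigenvalues $\kappa$ at $(a,a)$ solve the cubic equation
$$(21a^2-\varrho-c\kappa)(18a^2-c\kappa-3\kappa^2)=2a^2(2-12a)^2.$$
For $0\le\kappa\le\lambda$, the factors on the left exceed $0.2$ and $0.08$, while the right side is less than $0.006$. The left side vanishes at the zero of its first factor. So there is one negative root, and there are two distinct roots greater than $\lambda$. Every eigenvector has a non-zero $B$-component. Thus $w/(a-B)\to\kappa/a>\lambda/a$, and $\Theta<\lambda/a$ near $B=a$.

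*A comparison profile.* Suppose that $\Theta$ is not non-decreasing. By its behavior at the ends, there are $b>a$ and $B_1<B_2$ with $\Theta(B_1)>\lambda/b>\Theta(B_2)$. Use $\tau=B/b$ as the independent variable, and put
$$\bar w=\lambda(1-\tau),\qquad\xi=\bar w-w=B(\Theta-\lambda/b).$$
As $\tau$ increases from zero, $\xi$ takes negative, positive and negative values in turn. It then returns to zero at a first point $\tau_1<a/b$.

Let $S(\tau)=L\tau+q\tau^2$ with $q=9b^2-6\lambda^2$. Since $9a^2-\varrho=G(a)\ge0.16$, we have
$$q>0.16-L,\qquad S_\tau\ge\min(L,\,0.32-L)>0\quad\text{on }[0,1].\tag{5.5}$$
At a zero of $\xi$, (5.4) gives $3w\tau\,\xi_\tau=G(A)-S$. Hence $S(\tau_1)\le G(A)<\frac16$. We may therefore define $\mathcal A(\tau)\in[0,\frac16)$ on $[0,\tau_1]$ by $G(\mathcal A)=S$.

The pair $(\mathcal A,\bar w)$ satisfies the $w$-equation exactly. Its residual in the $A$-equation is
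$$\Lambda(\tau)=c\lambda(1-\tau)\mathcal A_\tau-f_1(\mathcal A,b\tau)/\tau.\tag{5.6}$$
We show in the Appendix that $\Lambda$ is convex on $(0,\tau_1]$.

*Counting sign changes.* We finish with a classical variation-diminishing argument. With $\zeta=A-\mathcal A$, subtracting the equations gives
$$\xi_\tau=q_{11}\xi+q_{12}\zeta,\qquad\zeta_\tau=q_{21}\xi+q_{22}\zeta-\frac\Lambda{c\bar w}.$$
The coefficients are continuous on $(0,\tau_1]$, and
$$q_{12}=\frac{2-6A-6\mathcal A}{3w\tau}>0,\qquad q_{21}=\frac{f_1(A,B)}{c\tau w\bar w}>0.$$
Choose a small $\tau_0$ at which $\xi,\zeta<0$. Let $(\xi_0,\zeta_0)$ solve the homogeneous system with initial value $-(\xi,\zeta)(\tau_0)$. It remains positive on $[\tau_0,\tau_1]$. The Wronskian $\mathcal W=\zeta\xi_0-\xi\zeta_0$ vanishes at $\tau_0$, and
$$\Big(\frac\xi{\xi_0}\Big)_\tau=\frac{q_{12}\mathcal W}{\xi_0^2},\qquad\mathcal W_\tau-(q_{11}+q_{22})\mathcal W=-\frac{\xi_0\Lambda}{c\bar w}.$$
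The signs $-,+,-,0$ of $\xi$ force $\mathcal W$ to take the signs $+,-,+$ in turn. Since $\mathcal W(\tau_0)=0$, the function $\Lambda$ must then take the signs $-,+,-$ in turn. This contradicts convexity. ∎

**Proposition 5.4.** *The $\langle11\rangle$-branch contains $[-\frac1{30},\frac8{135})$, and $s_{11}<\varrho/4$ for $0<\varrho\le\frac1{30}$.*

**Proof.** Lemma 5.2 gives $6\lambda^2\ge\frac1{10}+\varrho\ge4\varrho$. Hence $c^2-12\varrho=(3\lambda-\varrho/\lambda)^2\ge\frac94\lambda^2$ stays away from zero, and the first claim follows from Proposition 3.2.

Put $\gamma=c/3$, and let brackets denote averages with respect to $e^{\gamma z}B^2dz$. Integration by parts gives
$$s_{11}=\gamma^2-3\langle w^2\rangle,\qquad\langle w\rangle=\frac\gamma2,\qquad\langle w'\rangle=2\langle w^2\rangle-\frac{\gamma^2}2.$$
Averaging Lemma 5.3 yields $3\langle w^2\rangle>\frac12\gamma(\gamma+\lambda)$. Therefore
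$$s_{11}<\frac{\gamma(\gamma-\lambda)}2=\frac\varrho6\Big(1+\frac\varrho{3\lambda^2}\Big)\le\frac\varrho4.\qquad∎$$

## 6 Consequences for Planar Patches

**Proof of Theorem 1.2.** The function $s_{10}-s_{11}$ is real-analytic on $(-\varrho_*,\frac8{135})$. By Propositions 5.1 and 5.4, it has a strictly positive limit at $-\varrho_*$. Hence it has at most finitely many zeros in the compact interval $[0,m_1]$, and so does $D$.

If $D(m)\ne0$, then (1.2) gives $|K_1|\ne|K_2|$ for small $\nu$. A locally uniform limit of functions invariant under a rotation through $\pi/3$ is invariant under that rotation. The six largest Fourier coefficients of the compatible hexagon belong to $\pm K_1,\pm K_2,\pm K_3$. If a copy of this hexagon were invariant, these six vectors would form a single orbit of the rotation. They would then have equal lengths, a contradiction. ∎

Equation (1.1) preserves rotational symmetry. So at these parameter values, the selection rule of [6, Conjecture 1] fails for every patch that grows from six-fold symmetric data.

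The compatible cell reported in [6] for $(\mu,\nu)=(0.15,1.6)$ is $(k_x,k_y)=(0.4857,0.8433)$, for which $\sqrt3k_x\approx0.8413$. This is consistent with a small distortion, although our theorems do not cover that value of $\nu$.

## 7 Conclusion

**Summary.** We have constructed both principal hexagon invasion fronts in the bistable SH equation near onset, and shown that they determine a unique compatible cell. A hexagon compatible with both stationary fronts is perfect. For invading fronts it is distorted at order $\nu^2$, except possibly for a discrete set of values of $\mu/\nu^2$. The compatibility criterion can therefore only approximate the pattern inside a symmetric invading patch.

**Open Problems.** We have not determined the sign of $D$ in the bistable range, or whether it has any zeros there. We have also not proved stability of the fronts, or existence and stability of invading patches. In particular, our results do not decide what a patch without six-fold symmetry selects. Other orientations lead to a three-component system that is not cooperative on the whole of $[0,a]^3$, and would need a further argument.

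## Appendix

**Proof of (5.1).** Put $t=X^4$. Since $4\bar A''+c_0\bar A'+\varrho\bar A=0$, the first inequality is
$$1.44\,X(2-X)\Big(\frac t{1+t}\Big)^2\le1.$$
This is clear if $t\le5$ or $X\ge2$. Otherwise $1.49<X<2$, and the left side is at most $1.44\cdot0.76\cdot(16/17)^2<1$.

For the second inequality, write $\bar B=\frac1{40}e^{-c_0z/2}\operatorname{sech}(2\lambda_0z)$. Then
$$120(\bar B''+c_0\bar B'+\varrho\bar B)=-\Big(8+\frac{32t}{(1+t)^2}\Big)\bar B.$$
So we need $F_1\le F_2$, where
$$F_1=120\,G(X/12)-8,\qquad F_2=\frac{32t+2.7t^3}{(1+t)^2}.$$
The function $F_1$ equals $20X-5X^2-8$ for $X\le2$. It is non-decreasing and at most $12$. The function $F_2$ is positive and increasing, because $(1+t)^3\,dF_2/dt=8(t-2)^2+0.1t^2+2.7t^3$. Substitution gives the following bounds.

| $X$ | 0.45 | 0.53 | 0.59 | 0.66 | 0.75 | 0.89 | 1.08 | 1.22 | 1.30 | 1.42 |
|---|---|---|---|---|---|---|---|---|---|---|
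| $F_1\le$ | 0 | 1.20 | 2.06 | 3.03 | 4.19 | 5.84 | 7.77 | 8.96 | 9.55 | 10.32 |
| $F_2\ge$ | 1.21 | 2.16 | 3.08 | 4.30 | 5.89 | 7.83 | 9.03 | 9.69 | 10.37 | 12.1 |

Each bound for $F_2$ exceeds the next bound for $F_1$, and the last exceeds $12$. Monotonicity gives $F_1\le F_2$ for all $X>0$. ∎

**Convexity of (5.6).** Here primes denote $\tau$-derivatives. Recall that $0.1\le L\le0.2-\varrho$ and $2c\lambda=L+3\varrho$. With $p=2-12\mathcal A=\sqrt{4-24S}$, we have
$$\mathcal A'=\frac{S'}p,\qquad\mathcal A''=\frac{8q+12L^2}{p^3},\qquad\mathcal A'''=\frac{36S'}{p^2}\mathcal A''.$$
By (5.5) and $L^2\le1.2\lambda^2$, we have $0<8q+12L^2\le72b^2$. Hence $\mathcal A'$, $\mathcal A''$ and $\mathcal A'''=36\mathcal A'\mathcal A''/p$ are positive and increasing. Also $\mathcal A\ge L\tau/2$ and $24b^2\mathcal A'\ge\frac13p^2S'\mathcal A''$. Differentiating (5.6) twice gives
$$\Lambda''=c\lambda(1-\tau)\mathcal A'''+(12b^2\tau-2c\lambda)\mathcal A''+24b^2\mathcal A'+3(\mathcal A^3/\tau)''-\varrho(\mathcal A/\tau)''.$$

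The function $(\mathcal A,\tau)\mapsto\mathcal A^3/\tau$ is jointly convex, so $3(\mathcal A^3/\tau)''\ge9\mathcal A^2\mathcal A''/\tau\ge\frac94L^2\tau\mathcal A''$. Since $\frac32(1-\tau)+\frac98\tau^2\ge1$, we also have
$$(\mathcal A/\tau)''=\int_0^1s^2\mathcal A'''(s\tau)\,ds\le\min\Big(\frac{\mathcal A'''}3,\frac{\mathcal A''}\tau\Big)\le\frac{1-\tau}2\mathcal A'''+\frac98\tau\mathcal A''.$$
Combining these bounds with $\frac13p^2+18(L+2\varrho)p^{-2}\ge2\sqrt{6L+12\varrho}$, we find
$$\frac{\Lambda''}{\mathcal A''}\ge(1-\tau)\Big[2S'\sqrt{6L+12\varrho}-L-3\varrho\Big]+\tau\Big[12a^2-\tfrac{33}8\varrho-L+\tfrac94L^2\Big].$$

In the second bracket, $L-\frac94L^2\le\frac19$. The function $12a^2-\frac{33}8\varrho$ is concave in $\varrho$, because $15a^2=2a+\varrho$, and it exceeds $0.126$ at $\varrho=0$ and at $\varrho=\frac1{30}$. So this bracket is positive.

For the first bracket we use (5.5). If $L\le0.16$, then $S'\ge L$, and the bracket is at least $L\big(2\sqrt{0.6+12\varrho}-1-30\varrho\big)$. The last factor is concave in $\varrho$ and non-negative at both endpoints. If $L>0.16$, then $S'\ge0.12+\varrho$, and the bracket is at least $1.9(0.12+\varrho)-0.2-2\varrho>0$. Hence $\Lambda''\ge0$. ∎
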